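\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\avg}{\frac1{2\pi}\int_0^{2\pi}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal averaging rates for the XFEL equation]{Optimal Averaging Rates for the XFEL Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Schr\"odinger equation for an electron beam in the field of a nucleus and of a laser of frequency $\omega\to\infty$. We determine the rate at which its solutions approach those of the equation with time-averaged Coulomb potential. For $L^2$ data the optimal rate is $\omega^{-1/2}$ in the class of all periodic fields and $\omega^{-3/5}$ for a sinusoidal field. For $H^s$ data the sinusoidal rate goes through three regimes and saturates at $\omega^{-1}\sqrt{\log\omega}$ when $s=1/2$. The results hold for every power nonlinearity, down to the scaling-critical regularity, on every compact subinterval of the lifespan of the averaged solution.
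\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Results}

The subject of this paper is the equation
\begin{equation}\label{eq:xfel}
i\d_t\psi=(i\nabla-A(t))^2\psi+\frac c{|x|}\psi+C_1(|\cdot|^{-1}\ast|\psi|^2)\psi-a|\psi|^\sigma\psi,\qquad x\in\R^3,
\end{equation}
where $\sigma>0$ and $c,C_1,a$ are real numbers of any sign. Antonelli, Athanassoulis, Hajaiej and Markowich \cite{AAHM} studied it as a one-particle model for an X-ray Free Electron Laser (XFEL). The last three terms describe a nucleus, the Hartree self-interaction and a local exchange term, for which the physical exponent is $\sigma=2/3$.

The Kramers--Henneberger change of variables \cite{H},
\[
u(t,x)=\psi(t,x-b(t))e^{i\int_0^t|A|^2},\qquad b(t)=-2\int_0^tA,
\]
removes the field and sets the nucleus in motion along the path $b$. As in \cite{AAHM} we take $b=b^\omega(t)=\vec e(t)f(\omega t)$. Here $\vec e:\R\to\R^3$ is locally Lipschitz, $f$ is real, continuous and $2\pi$-periodic, and $\omega>0$ is large. We compare the Cauchy problems
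\begin{align}
i\d_tu^\omega&=-\Delta u^\omega+V^\omega u^\omega+C_1(|\cdot|^{-1}\ast|u^\omega|^2)u^\omega-a|u^\omega|^\sigma u^\omega,\label{eq:fast}\\
i\d_tu&=-\Delta u+\jb Vu+C_1(|\cdot|^{-1}\ast|u|^2)u-a|u|^\sigma u,\label{eq:aver}
\end{align}
with $u^\omega(0)=u(0)=u_0$, where
\[
V^\omega(t,x)=\frac c{|x-b^\omega(t)|},\qquad \jb V(t,x)=\avg\frac{c\,d\theta}{|x-\vec e(t)f(\theta)|}.
\]

The main theorem of \cite{AAHM} says that if $\sigma<4/3$ and $u_0\in L^2$, then $u^\omega\to u$ in all Strichartz norms on bounded time intervals. Its proof adapts a density argument of Cazenave and Scialom \cite{CS} and gives no rate. Feng \cite{F} extended the convergence to $0<\sigma<4$, in a stronger topology (see also the account in \cite{CFL}). The simulations in \cite{AAHuM} show orders of convergence between $0.7$ and $1$ at moderate frequencies. Error bounds for high-frequency expansions of unbounded Hamiltonians are proved in \cite{BHLR} under relative boundedness assumptions, but we know of no rate for the moving Coulomb singularity, even in the linear case.

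We find the optimal rates, and we remove the restriction on $\sigma$. Set
\[
s_c=\max\Big\{0,\frac32-\frac2\sigma\Big\},\qquad \bar s=\max\{s_c,1\}<\frac32 .
\]
We distinguish two cases.

\smallskip\noindent
\textbf{(A)} For arbitrary $\vec e$ and $f$ we put
\[
\rho_s(\omega)=\begin{cases}\omega^{-(1+s)/2},&0\le s\le1/2,\\ \omega^{-3/4},&s\ge1/2.\end{cases}
\]
\textbf{(B)} If $f=\sin$ and $\vec e$ does not vanish on the time interval considered, we put
\[
\rho_s(\omega)=\begin{cases}\omega^{-3/5-s},&0\le s\le1/5,\\ \omega^{-2(1+s)/3},&1/5\le s<1/2,\\ \omega^{-1}\sqrt{\log\omega},&s\ge1/2.\end{cases}
\]
Admissible pairs and the Strichartz norms $S^s$ are recalled in Section \ref{sect:prel}.

\begin{theorem}\label{thm:main}
Let $\sigma>0$, $s_c\le s\le\bar s$ and $u_0\in H^s(\R^3)$. Let $u$ be the maximal solution of \eqref{eq:aver}, defined on $[0,T^*)$ (see Theorem \ref{thm:lwp}), and let $0<T<T^*$. Then for $\omega\ge\omega_0$ the solution $u^\omega$ of \eqref{eq:fast} exists on $[0,T]$, and the following holds in both cases \textup{(A)} and \textup{(B)}.
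\begin{enumerate}
\item For every admissible pair $(q,r)$ with $q>2$,
\begin{equation}\label{eq:rate}
\|u^\omega-u\|_{L^q([0,T];L^r(\R^3))}\le C\rho_s(\omega).
\end{equation}
For $(q,r)=(2,6)$ this holds as it stands if $s=0$, and with an extra factor $\log\omega$ if $s>0$.
\item If $s\in\{s_c,\bar s\}$, then $\|u^\omega-u\|_{S^s(0,T)}\le C\omega^{-\gamma}$ for some $\gamma=\gamma(\sigma)>0$.
\end{enumerate}
The constants $\omega_0$ and $C$ depend on $u$ only through a bound for $\|u\|_{S^s(0,T)}$. If $\sigma<4/3$, then $T^*=\infty$ and they depend on $u_0$ only through a bound for $\|u_0\|_{H^s}$.
\end{theorem}

In the setting of \cite{AAHM} the convergence is therefore uniform on bounded subsets of $L^2$, and it takes place at the rate $\omega^{-1/2}$, or $\omega^{-3/5}$ in case (B). The theorem also covers the mass-critical power in $L^2$, the energy-critical power in $H^1$, and all higher powers in $H^{s_c}$. None of the rates can be improved.

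\begin{theorem}\label{thm:sharp}
Let $c\ne0$ and let $\vec e\neq0$ be constant. In case \textup{(B)} let $f=\sin$. In case \textup{(A)} let $f$ be any profile, possibly smooth, such that for some $f_0$ the set $\{f=f_0\}\subset\R/2\pi\mathbb Z$ is an arc of length $l\in(0,2\pi)$. Let $\sigma>0$, $s_c\le s\le\bar s$, $T>0$, and let $\delta>0$ be small enough. Then there are Schwartz data $u_0=u_0^\omega$ with $\|u_0\|_{H^s}=\delta$ for which both solutions exist on $[0,T]$ and
\[
\liminf_{\omega\to\infty}\ \rho_s(\omega)^{-1}\|u^\omega-u\|_{L^\infty([0,T];L^2(\R^3))}>0 .
\]
If $s\ge1/2$, the datum can be chosen independent of $\omega$.
\end{theorem}

\begin{remark}
Each regime in \textup{(B)} has its own worst case. For $s\le1/5$ it is a wave packet that travels with the nucleus through an inflection point of the path. For $1/5\le s<1/2$ it is a packet that focuses at a turning point. For $s\ge1/2$ it is the absorption of one quantum $\omega$ by a smooth wave, so the rate $\omega^{-1}$ suggested by formal averaging fails even for Schwartz data. We do not know whether the extra logarithm for the pair $(2,6)$ is needed.
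\end{remark}

Undoing the change of variables gives the corresponding statement for \eqref{eq:xfel}.

\begin{corollary}
In the situation of Theorem \ref{thm:main}, suppose that $b^\omega(t)=-2\int_0^tA^\omega$, and let $\psi^\omega$ solve \eqref{eq:xfel} with $A=A^\omega$ and datum $u_0$. Then the bounds in part \textup{(1)} hold for $\psi^\omega(t,x)-e^{-i\int_0^t|A^\omega|^2}u(t,x+b^\omega(t))$.
\end{corollary}

In Section \ref{sect:prel} we prove a smoothing estimate along the path of the nucleus. Its constant is the time that the nucleus can spend near a uniformly moving point. Occupation times of a path also appear in the work of Beceanu and Soffer \cite{BS} on randomly moving potentials. Section \ref{sect:lwp} contains the Cauchy theory, which follows Cazenave and Weissler \cite{CW}. In Section \ref{sect:conv} we prove Theorem \ref{thm:main}. Non-resonant interactions are removed by a normal form in the spirit of Shatah \cite{Sh}, and resonant ones are controlled by the smoothing estimate. Theorem \ref{thm:sharp} is proved in Section \ref{sect:opt}. For $s\ge1/2$ the proof is a golden rule computation, of the kind used in the high-frequency theory of Gavrila and Kami\'nski \cite{GK}.

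\section{Preliminary results and notations}\label{sect:prel}

We work on $[0,T]$ and extend $\vec e$ by constants outside this interval. Implicit constants may depend on $T$, on the exponents and coefficients, and on $f$ and $\vec e$, but not on $\omega$, which is always large. We write $\jb x=(1+|x|^2)^{1/2}$ and $\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi\,dx$. The \emph{spectrum} of a function is the support of its spatial Fourier transform.

The letters $\lambda,M,N$ run over $\{1,2,4,\dots\}$. The Littlewood--Paley projection $P_N$ has symbol supported in $\Sigma_N$, where $\Sigma_1=\{|\xi|\le2\}$ and $\Sigma_N=\{N/2\le|\xi|\le2N\}$ for $N\ge2$. We write $u_N=P_Nu$.

Let $V(x)=c/|x|$, $V_\lambda=P_\lambda V$ and $w(x)=\jb x^{-4}$. We have $|\d^\beta V_1|\lesssim\jb x^{-1-|\beta|}$. For $\lambda\ge2$ we have $V_\lambda(x)=\lambda\Phi(\lambda x)$ with a fixed Schwartz function $\Phi$, so that
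\[
|V_\lambda(x)|+\lambda^{-1}|\nabla V_\lambda(x)|\lesssim\lambda w(\lambda x).
\]
Put $b_\tau(t)=\vec e(t)f(\omega t+\tau)$, $W=V^\omega-\jb V$ and $W_\lambda=P_\lambda W$. Then
\begin{equation}\label{eq:W}
W_\lambda=V_\lambda(x-b_0(t))-\avg V_\lambda(x-b_\tau(t))\,d\tau,\qquad |W_1|\lesssim\jb x^{-2}.
\end{equation}

\subsection{Review of Strichartz and smoothing estimates}

A pair $(q,r)$ is \emph{admissible} if $2\le r\le6$ and $2/q+3/r=3/2$. The norm of $S^\alpha(J)$ is the supremum of the $L^q(J;W^{\alpha,r})$ norms over these pairs. Let $U(t)=e^{it\Delta}$ and $\cD F(t)=\int_0^tU(t-t')F(t')\,dt'$. We use three known results.

The Strichartz estimates \cite{KT} state that
\[
\|U(t)\phi\|_{S^0}\lesssim\|\phi\|_{L^2},\qquad \|\cD F\|_{S^0}\lesssim\|F\|_{L^{q'}_tL^{r'}_x}
\]
for every admissible $(q,r)$. The local smoothing estimate \cite{BK} gives
\begin{equation}\label{eq:ls}
\|\jb x^{-1}U(t)\phi\|^2_{L^2(\R\times\R^3)}\lesssim\|\phi\|_{H^{-1/2}}^2 .
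\end{equation}
The Christ--Kiselev lemma \cite{CK} states that if an integral operator in time is bounded from $L^p_t$ to $L^q_t$, with values in Banach spaces and $p<q$, then so is its truncation to $t'<t$. The norm increases by a factor depending only on $p$ and $q$.

Fix an admissible pair $(q_*,r_*)$ with $10/3\le r_*<6$ and $\bar s<2-3/r_*$. Define
\[
Y^\alpha=C_tH^\alpha\cap L^{q_*}_tW^{\alpha,r_*},\qquad \cN^\alpha=L^1_tH^\alpha+L^{q_*'}_tW^{\alpha,r_*'},
\]
\[
\|u\|_{X^\alpha}=\|u(0)\|_{H^\alpha}+\|(i\d_t+\Delta)u\|_{\cN^\alpha}.
\]
Then $\|u\|_{S^\alpha}\lesssim\|u\|_{X^\alpha}$. For admissible pairs with $q\ge q_*$, interpolation gives $Y^\alpha\subset L^q_tW^{\alpha,r}$ and $L^{q'}_tW^{\alpha,r'}\subset\cN^\alpha$. We set $d_N=\|u_N\|_{X^0}$. Since $q_*',r_*'\le2$, the Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{eq:dN}
\sum_NN^{2\alpha}d_N^2\lesssim\|u\|_{X^\alpha}^2 .
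\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\varpi(t,x)>0$ and $\Omega\subset\R^3$. Assume that $\int_0^T\!\int\varpi|U(t)\phi|^2\le K\|\phi\|_{H^\alpha}^2$ for all $\phi$ with spectrum in $\Omega$.
\begin{enumerate}
\item If $u$ has spectrum in $\Omega$, then $\int_0^T\!\int\varpi|u|^2\lesssim K\|u\|^2_{X^\alpha}$.
\item Let $\alpha=0$ and $\varpi\lesssim1$. If $F$ has spectrum in $\Omega$ and $(q,r)$ is admissible with $q>2$, then
\[
\|\cD F\|_{L^q_tL^r_x}\lesssim K^{1/2}\|\varpi^{-1/2}F\|_{L^2_{t,x}} .
\]
For $q=2$ this holds with an extra factor $\log(2+K^{-1})$. If $\int\varpi\,dx\lesssim\lambda^{-3}$, the factor may be replaced by $\log(2+\lambda^{-2}K^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert the Fourier projection onto $\Omega$ and compose the hypothesis, or its dual, with the homogeneous Strichartz estimate, or its dual. This gives (1) and (2) with the Duhamel integral taken over all of $[0,T]$. The Christ--Kiselev lemma applies because $q_*'<2<q$.

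For $q=2$ we use, as in \cite{KT}, a Whitney decomposition of $\{t'<t\}$ into squares $J'\times J$ of dyadic side $\delta\lesssim T$, at distance $\sim\delta$ from the diagonal. Let
\[
z(t)=\int_{J'}U(t-t')F(t')\,dt',\qquad \mathcal F=\|\varpi^{-1/2}F\|_{L^2(J'\times\R^3)}.
\]
Then $\|z\|_{S^0}\lesssim\min\{K,\delta\}^{1/2}\mathcal F$. If $\int\varpi\,dx\lesssim\lambda^{-3}$, the dispersive estimate gives $\|z(t)\|_{L^\infty}\lesssim\delta^{-1}\lambda^{-3/2}\mathcal F$ for $t\in J$. Interpolating with the $L^2$ bound, we get
\[
\|z\|_{L^2(J;L^6)}\lesssim\delta^{-1/6}\lambda^{-1}K^{1/6}\mathcal F.
\]
Squares of equal size are summed in $\ell^2$. The scales $\delta\le K$ contribute $O(K^{1/2})$ in total, and so do the scales $\delta\ge\lambda^{-6}K^{-2}$ when the last bound is available. Each remaining scale contributes $O(K^{1/2})$.
\end{proof}

\subsection{Smoothing along an oscillating path}

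For a positive, continuous, $2\pi$-periodic function $m$ let
\[
\cQ^m_\lambda[u]=\int_0^T\!\!\int m(\omega t+\tau)\,w\big(\lambda(x-b_\tau(t))\big)|u(t,x)|^2\,dx\,dt .
\]
The bounds below are uniform in $\tau$ and $m$. We omit $m$ when $m=1$.

\begin{lemma}\label{lem:trace}
If $\phi$ has spectrum in $\{|\xi|\le\sqrt\omega\}$, then
\[
\cQ^m_\lambda[U(t)\phi]\lesssim\lambda^{-3}\|m\|_{L^1(0,2\pi)}\|\phi\|^2_{H^{1/2}}.
\]
\end{lemma}

\begin{proof}
Let $z=U(t)\phi$ and let $y(t)$ be a Lipschitz curve. We apply the Morawetz identity of Lin and Strauss \cite{LS} with the moving centre $y(t)$. The quantity
\[
\mathcal M=\operatorname{Im}\int\bar z\,\frac{x-y}{|x-y|}\cdot\nabla z\,dx
\]
is $O(\|\phi\|^2_{H^{1/2}})$, and
\[
\mathcal M'=4\pi|z(t,y)|^2+\int\frac{2|\nabla^\perp z|^2-\operatorname{Im}(\bar z\,y'\cdot\nabla^\perp z)}{|x-y|}\,dx,
\]
where $\nabla^\perp$ is the part of the gradient orthogonal to $x-y$. By the Cauchy--Schwarz inequality and Hardy's inequality $\int|x-y|^{-1}|z|^2\lesssim\|\phi\|_{H^{1/2}}^2$, we obtain
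\begin{equation}\label{eq:mor}
\int_0^{T+1}|z(t,y(t))|^2dt\lesssim(1+\|y'\|_\infty^2)\|\phi\|_{H^{1/2}}^2 .
\end{equation}
Fix $x$ and let $h_\theta(t)=z(t,x+\vec e(t)f(\theta))$. Applying \eqref{eq:mor} to $\phi$, $\nabla\phi$ and $\Delta\phi$ gives $\|h_\theta\|_{L^2}+\omega^{-1}\|h_\theta'\|_{L^2}\lesssim\|\phi\|_{H^{1/2}}$. For the times $t_j=(\theta-\tau+2\pi j)/\omega$ lying in $[0,T]$ we therefore have
\[
\omega^{-1}\sum_j|h_\theta(t_j)|^2\lesssim\|h_\theta\|_{L^2}^2+\omega^{-2}\|h_\theta'\|_{L^2}^2\lesssim\|\phi\|^2_{H^{1/2}}.
\]
Multiply by $m(\theta)w(\lambda x)$ and integrate over $\theta\in[0,2\pi]$ and $x\in\R^3$.
\end{proof}

To treat high frequencies we introduce the \emph{occupation time}
\begin{equation}\label{eq:mu}
\mu^m(\lambda,N)=\sup\int_Jm(\omega t+\tau)\,\mathbf 1\big\{|\mathbf ef(\omega t+\tau)-y-2\xi_0t|\le\lambda^{-1}\big\}\,dt .
\end{equation}
The supremum is over constant vectors $\mathbf e\in\vec e([0,T])$, all $\tau$ and $y$, intervals $J$ of length $\lambda^{-2}$, and $\xi_0\in\Sigma_N^*:=\Sigma_N+B(0,1/4)$. Note that $N/4\le|\xi_0|\le3N$ if $N\ge2$.

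\begin{lemma}\label{lem:smooth}
If $\phi$ has spectrum in $\Sigma_N$, then
\[
\cQ^m_\lambda[U(t)\phi]\lesssim\|\phi\|_{L^2}^2\cdot\begin{cases}\mu^m(\lambda,N),&\lambda\le N,\\ (N/\lambda)^3\mu^m(N,N),&\lambda\ge N.\end{cases}
\]
\end{lemma}

\begin{proof}
For $z$ with spectrum in $\Sigma_N$ we have $|z|^2\lesssim N^3w(N\cdot)\ast|z|^2$. For $\lambda\ge N$ we also have $w(\lambda\cdot)\ast w(N\cdot)\lesssim\lambda^{-3}w(N\cdot)$. So the second case follows from the first. Let $\lambda\le N$, and write $\mu=\mu^m(\lambda,N)$ and $m$ for $m(\omega t+\tau)$.

\emph{Step 1: constant $\mathbf e$ and one frequency ball.} Let $\beta(t)=\mathbf ef(\omega t+\tau)$, and let $\phi$ have spectrum in $B(\xi_0,2\lambda)$ with $\xi_0\in\Sigma^*_N$. We claim that for all $y$,
\begin{equation}\label{eq:curve}
\int_\R m\,|(U(t)\phi)(\beta(t)+y)|^2dt\lesssim\lambda^3\mu\|\phi\|^2_{L^2}.
\end{equation}
We may take $y=0$ and $\mathbf e$ along the third axis. Write $\xi=(\xi',\xi_3)$. By duality we must bound
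\[
\int_{B(\xi_0,2\lambda)}\Big|\int h(t)\,e^{it(|\xi'|^2+\xi_3^2)-i\xi_3\beta_3(t)}m\,dt\Big|^2d\xi
\]
by $\lambda^3\mu\int|h|^2m\,dt$.

The integrand depends on $\xi'$ only through $E=|\xi'|^2$. Put $\Lambda=\lambda(\lambda+|\xi_0'|)$. The image of Lebesgue measure on the disc $|\xi'-\xi_0'|\le2\lambda$ under $\xi'\mapsto E$ is supported in $|E-|\xi_0'|^2|\le4\Lambda$ and has density $O(\lambda^2/\Lambda)$. Majorize this density by a smooth bump at scale $\Lambda$, majorize the cutoff in $\xi_3$ by a smooth bump at scale $\lambda$, and expand the square. With $\delta t=t-t'$ and $\delta\beta=\beta(t)-\beta(t')$, integration by parts bounds the resulting kernel by
\begin{multline*}
\lambda^2\jb{\Lambda\,\delta t}^{-10}\cdot\lambda\jb{\lambda^2\delta t}^{4}\jb{\lambda(\delta\beta_3-2\xi_{0,3}\delta t)}^{-4}\\
\lesssim\lambda^3\jb{\lambda^2\delta t}^{-2}\jb{\lambda(\delta\beta-2\xi_0\delta t)}^{-4}.
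\end{multline*}
Decomposing into time intervals of length $\lambda^{-2}$ and spatial cubes of side $\lambda^{-1}$, we see that its integral against $m\,dt$ is $O(\lambda^3\mu)$. Schur's test gives \eqref{eq:curve}.

\emph{Step 2: constant $\mathbf e$.} Let $\phi$ have spectrum in $\Sigma_N^*$, and split it as $\sum\phi_Q$ over frequency cubes of side $\lambda$. Choose a Schwartz function $\chi$ with spectrum in the unit ball and $|\chi|\ge1$ on the unit ball. For fixed $t$ the functions $\chi(\lambda(x-\beta(t)))U(t)\phi_Q$ have boundedly overlapping spectra. Hence \eqref{eq:curve} gives
\[
\iint m\,|\chi(\lambda(x-\beta))U(t)\phi|^2\,dx\,dt\lesssim\mu\|\phi\|^2_{L^2}.
\]
This bound is invariant under translations, and $w\lesssim\sum_{k\in\mathbb Z^3}\jb k^{-4}\mathbf 1_{B(k,1)}$. So it also holds with $w$ in place of $|\chi|^2$.

\emph{Step 3: variable $\vec e$.} By the same translation argument we may replace $w$ in $\cQ_\lambda^m$ by $\mathbf 1_{B(0,1)}$. Then $x$ stays in a fixed ball. Choose a Schwartz function $\eta$ with $|\eta|\ge1$ on that ball and with spectrum in $B(0,1/4)$. The functions $z=\eta U(t)\phi$ and $H=(i\d_t+\Delta)z=[\Delta,\eta]U(t)\phi$ have spectrum in $\Sigma_N^*$.

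Cover $[0,T]$ by consecutive intervals $I_j$ of length $1/N\le1/\lambda$. On $I_j$ we may freeze $\vec e$, which moves the path by $O(1/\lambda)$. Choose $t_j\in I_j$ with $\|z(t_j)\|_{L^2}^2\le N\|z\|^2_{L^2(I_j\times\R^3)}$. By Duhamel's formula from $t_j$, Minkowski's inequality and Step 2, the contribution of $I_j$ is at most a constant times
\[
\mu\big(N\|z\|^2_{L^2(I_j\times\R^3)}+N^{-1}\|H\|^2_{L^2(I_j\times\R^3)}\big).
\]
By \eqref{eq:ls} the sum over $j$ is $O(\mu\|\phi\|_{L^2}^2)$.
\end{proof}

\begin{lemma}\label{lem:occ}
Let $\lambda\le N$.
\begin{enumerate}
\item We have $\mu(\lambda,N)\le\lambda^{-2}$. If $\lambda N\gtrsim\omega$, then $\mu(\lambda,N)\lesssim\omega^{-1}$.
\end{enumerate}
In case \textup{(B)}, with $\eps_0=\min|\vec e|/12$, the following also hold.
\begin{enumerate}\setcounter{enumi}{1}
\item Let $N\sim\lambda$. Then $\mu(\lambda,N)\lesssim\lambda^{-1/2}(\lambda^{-2}+\omega^{-1})$. If $m\lesssim|\cos|+\lambda^{-1/2}$, then $\mu^m(\lambda,N)\lesssim\lambda^{-1}(\lambda^{-2}+\omega^{-1})$.
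\item If $N\gtrsim\omega$, then $\mu(\lambda,N)\lesssim\lambda^{-1/3}\omega^{-1}$.
\item If $N\le\eps_0\omega$ and $\lambda N\gtrsim\omega$, then
\[
\mu(\lambda,N)\lesssim\lambda^{-1/2}\omega^{-1}+\min\{\lambda^{-2}N^{-1/2},(\lambda N)^{-1}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first bound is the length of $J$. For the second, note that for fixed $t$ the condition in \eqref{eq:mu} holds at $O(1+\omega/(\lambda N))$ of the times $t+2\pi j/\omega$, $j\in\mathbb Z$.

For the other parts take $\mathbf e$ along the third axis. In the variable $\theta=\omega t+\tau$, the third component of the condition reads $|g(\theta)-z|\le1/\lambda$ for some constant $z$, where
\[
g(\theta)=|\mathbf e|\sin\theta-\beta\theta,\qquad \beta=2\xi_{0,3}/\omega .
\]
The interval $J$ meets $O(1+\omega/\lambda^2)$ periods.

(2) The term $2\xi_0t$ varies by $O(1/\lambda)$ on $J$, so $\sin\theta$ is confined to an interval of length $O(1/\lambda)$. In one period this set of $\theta$ has measure $O(\lambda^{-1/2})$, and the integral of $|\cos\theta|$ over it is $O(1/\lambda)$.

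(3) The point $y+2\xi_0t$ stays in a bounded set during $O(1)$ periods only. Since $|g''|+|g'''|\ge|\mathbf e|$, the sublevel set has measure $O(\lambda^{-1/3})$ in each of them.

(4) Here $|\beta|\le|\mathbf e|/2$, so $g$ has two uniformly nondegenerate critical points in $[0,2\pi]$. Let $d(z)$ be the distance from $z$ to the two critical values. Then $|g'|\gtrsim d(g)^{1/2}$ on $[0,2\pi]$, and therefore
\begin{equation}\label{eq:sub}
|\{\theta\in[0,2\pi]:|g(\theta)-z|\le1/\lambda\}|\lesssim\lambda^{-1}(\lambda^{-1}+d(z))^{-1/2}.
\end{equation}
If $|\xi_0'|\ge|\xi_0|/2$, the first two components confine $t$ to an interval of length $\lesssim1/(\lambda N)\lesssim1/\omega$. In this case \eqref{eq:sub} gives the bound $\lambda^{-1/2}\omega^{-1}$.

Otherwise $|\beta|\sim N/\omega\gtrsim1/\lambda$. Successive periods correspond to the levels $z+2\pi\beta j$ in \eqref{eq:sub}, and the number of periods that contribute is $n\lesssim\min\{1+\omega/\lambda^2,\omega/N\}$. Summing \eqref{eq:sub} over them gives
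\[
\omega\mu\lesssim\lambda^{-1/2}+\lambda^{-1}(n/|\beta|)^{1/2},
\]
which implies the claim.
\end{proof}

\section{Local and Global Well-Posedness}\label{sect:lwp}

Let $\mathcal V$ be either $V^\omega$ or $\jb V$, and put
\[
g(u)=|u|^\sigma u,\qquad \cG(u)=\mathcal Vu+C_1(|\cdot|^{-1}\ast|u|^2)u-ag(u).
\]
Define the admissible pair $(q_0,r_0)$ by $r_0=\sigma+2$ if $\sigma\le4/3$, and by $q_0=\sigma+2$ if $\sigma\ge4/3$. Then $q_0\ge10/3\ge q_*$. If $1/p_0=1/r_0-s_c/3$, then $1/r_0'=\sigma/p_0+1/r_0$. Let
\[
Z=L^{q_0}_tW^{s_c,r_0}\subset L^{q_0}_tL^{p_0}_x,\qquad
\eps_J(u)=|J|^{1-2/q_*}+|J|^{1/2}\|u\|^2_{Y^{s_c}(J)}+\|u\|_{Z(J)}^\sigma .
\]

\begin{lemma}\label{lem:nonlin}
On any interval $J\subset[0,T]$, and uniformly in $\omega$,
\begin{align}
\|\cG(u)\|_{\cN^\alpha}&\lesssim\eps_J(u)\|u\|_{Y^\alpha},&&0\le\alpha\le\bar s,\label{eq:G}\\
\|\cG(u+v)-\cG(u)\|_{\cN^\alpha}&\lesssim(\eps_J(u)+\eps_J(u+v))\|v\|_{Y^\alpha},&&\alpha\in\{0,s_c\}.\label{eq:Gdiff}
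\end{align}
If $s_c<1$ and $\|v\|_{Y^{s_c}}\le1$, then \eqref{eq:Gdiff} holds for $\alpha=1$ with the additional term $C(\|u\|_{Y^1})\|v\|_{Y^{s_c}}^{\min\{\sigma,1\}}$ on the right.
\end{lemma}

\begin{proof}
We use the fractional Leibniz rule and the following chain rule \cite[Appendix]{K}. Let $F\in C^k(\R^2)$ satisfy $|F^{(j)}(z)|\lesssim|z|^{\nu-j}$ for $j\le k\le\nu$, and let $0\le\alpha\le k$. Then $\|F(u)\|_{W^{\alpha,\varrho}}\lesssim\|u\|_{L^p}^{\nu-1}\|u\|_{W^{\alpha,r}}$ whenever $1/\varrho=(\nu-1)/p+1/r$ and all three exponents lie in $(1,\infty)$.

\emph{The potential.} Multiplication by $V_1$ is bounded on $H^\alpha$. The rest, $V'=V-V_1$, belongs to $W^{\alpha,p}$ if $\alpha+1<3/p$. Let $1/p_3=1/r_*-\alpha/3$ if this is positive, and take $p_3$ large otherwise. Put $1/p_1=1-2/r_*$ and $1/p_2=1/r_*'-1/p_3$. The choice of $r_*$ gives $p_1<3$ and $\alpha+1<3/p_2$. Hence
\[
\|V'u\|_{W^{\alpha,r_*'}}\lesssim\|V'\|_{L^{p_1}}\|u\|_{W^{\alpha,r_*}}+\|V'\|_{W^{\alpha,p_2}}\|u\|_{L^{p_3}}\lesssim\|u\|_{W^{\alpha,r_*}} .
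\]
These bounds are invariant under translating and averaging $V$. H\"older's inequality in time gives the factor $|J|^{1-2/q_*}$.

\emph{The Hartree term.} Convolution with $|x|^{-1}$ maps $L^{9/7}$ to $L^9$, and $(6,18/7)$ is admissible. Hence
\[
\|(|\cdot|^{-1}\ast(z_1\bar z_2))z_3\|_{L^1_tH^\alpha}\lesssim|J|^{1/2}\sum_j\|z_j\|_{Y^\alpha}\prod_{k\ne j}\|z_k\|_{Y^0}.
\]

\emph{The power.} Since $\bar s>1$ only if $\sigma>4$, the chain rule gives
\begin{equation}\label{eq:power}
\|g(u)\|_{L^{q_0'}_tW^{\alpha,r_0'}}\lesssim|J|^{\max\{0,1-3\sigma/4\}}\|u\|_Z^\sigma\|u\|_{L^{q_0}_tW^{\alpha,r_0}} .
\end{equation}
For differences write $g(u+v)-g(u)=\int_0^1g'(u+\theta v)v\,d\theta$, where $g'$ is the real differential. H\"older's inequality handles $\alpha=0$. If $\alpha=s_c>0$, then $\sigma>4/3$, and we apply the Leibniz rule and then the chain rule for $g'$. For $\alpha=1$ write
\[
\nabla(g(u+v)-g(u))=g'(u+v)\nabla v+(g'(u+v)-g'(u))\nabla u,
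\]
and use $|g'(u+v)-g'(u)|\lesssim(|u|+|v|)^{\sigma-\min\{\sigma,1\}}|v|^{\min\{\sigma,1\}}$.
\end{proof}

\begin{theorem}\label{thm:lwp}
Let $s_c\le s\le\bar s$ and $u_0\in H^s$. Each of \eqref{eq:fast} and \eqref{eq:aver} has a unique maximal solution $u$, defined on an interval $[0,T^*)$ and lying in $Y^{s_c}(0,T)$ for all $T<T^*$. If $T^*<\infty$, then $\|u\|_{Y^{s_c}(0,T)}\to\infty$ as $T\to T^*$. Moreover
\[
\|u\|_{X^s(0,T)}\le C(T,\|u\|_{Y^{s_c}(0,T)})\|u_0\|_{H^s}.
\]
If $\sigma<4/3$, then $T^*=\infty$ and $\|u\|_{Y^0(0,T)}\le C(T,\|u_0\|_{L^2})$.
\end{theorem}

\begin{proof}
This is the argument of \cite{CW}. Take $\eta$ small, and then $J$ so short that $\|U(t)u_0\|_{Z(J)}\le\eta/2$. Shortening $J$ further if necessary, Lemma \ref{lem:nonlin} and \eqref{eq:power} show that the Duhamel map is a contraction, for the $Y^{s_c}$ metric, on the set
\[
\{\|u\|_{Z(J)}\le\eta,\ \|u\|_{Y^\alpha(J)}\le C\|u_0\|_{H^\alpha}\text{ for }\alpha=s_c,s\}.
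\]
If $\|u\|_{Y^{s_c}}$ is bounded, we split the time interval into boundedly many pieces on which $\eps_J(u)$ is small. Then \eqref{eq:Gdiff} gives uniqueness and \eqref{eq:G} gives the $X^s$ bound. In particular a solution with bounded norm has a limit at the final time and can be continued. For $\sigma<4/3$, the power of $|J|$ in \eqref{eq:power} makes the existence time depend only on the $L^2$ norm, which is conserved (compare \cite[Section 3]{AAHM}).
\end{proof}

\section{Convergence Result}\label{sect:conv}

The difference $u^\omega-u$ is driven by $\cD(Wu)$. We first show that this term is smoother than $u$, uniformly in $\omega$.

\begin{lemma}\label{lem:gain}
If $s\ge0$ and $0\le s'<\min\{s+1/2,3/2\}$, then $\|\cD(Wu)\|_{S^{s'}}\lesssim\|u\|_{X^s}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ls} and Lemma \ref{lem:transfer}(1),
\begin{equation}\label{eq:lsN}
\|\jb x^{-1}u_N\|_{L^2_{t,x}}\lesssim N^{-1/2}d_N .
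\end{equation}
Hence $\|W_1u_N\|_{L^1_tL^2_x}\lesssim N^{-1/2}d_N$. For $\lambda\ge2$ we have $\|\jb xW_\lambda\|_{L^3}\lesssim1$ and $\|W_\lambda\|_{L^{6/5}}\lesssim\lambda^{-3/2}$. Bernstein's inequality gives $\|u_N\|_{L^2_tL^\infty_x}\lesssim N^{1/2}d_N$. So
\[
\|W_\lambda u_N\|_{L^2_tL^{6/5}_x}\lesssim\min\{N^{-1/2},\lambda^{-3/2}N^{1/2}\}\,d_N .
\]
The product $W_\lambda u_N$ has spectrum in $\{|\xi|\lesssim\lambda+N\}$. Therefore
\[
\sum_{\lambda,N}\|\cD(W_\lambda u_N)\|_{S^{s'}}\lesssim\sum_NN^{s'-1/2}\log(2N)\,d_N\lesssim\|u\|_{X^s}.\qedhere
\]
\end{proof}

The next lemma is the heart of the paper. In it $u$ is an arbitrary element of $X^s$.

\begin{lemma}\label{lem:main}
Let $0\le s\le1/2$ and let $(q,r)$ be admissible with $q>2$. Then
\[
\|\cD(Wu)\|_{L^q_tL^r_x}\lesssim\rho_s(\omega)\|u\|_{X^s}.
\]
For $q=2$ this holds as it stands if $s=0$, and with an extra factor $\log\omega$ if $s>0$.
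\end{lemma}

\begin{proof}
Normalize $\|u\|_{X^s}=1$ and write $\|\cdot\|$ for the $L^q_tL^r_x$ norm. We assume $q>2$ until Step 5. Let $\kappa=2^{-7}$. We expand $Wu=\sum W_\lambda u_N$ and call the pair $(\lambda,N)$ \emph{resonant} if $\lambda\max\{\lambda,N\}>\kappa\omega$. In case (B) we shall use that
\begin{equation}\label{eq:small}
\omega^{-3/4-s/2}\sqrt{\log\omega}+\omega^{-2(1+s)/3}+\omega^{-3/5-s}\lesssim\rho_s(\omega).
\end{equation}

\emph{Step 1: non-resonant pairs.} For $|y|\le1/2$ let
\[
k(\tau,y)=\sum_{n\ne0}\frac{e^{-in\tau}}{i(n+y)} .
\]
The function $k(\cdot,0)$ is a sawtooth, and the series for $k(\tau,y)-k(\tau,0)$ converges absolutely with all its $y$-derivatives. So $k$ and its $y$-derivatives are bounded. For every continuous periodic $h$,
\begin{equation}\label{eq:homol}
(\d_\theta+iy)\avg k(\tau,y)h(\theta+\tau)\,d\tau=h(\theta)-\avg h .
\end{equation}
Let $\chi$ be a bump function equal to $1$ on $B(0,2)$ and supported in $B(0,4)$. Let $T_\tau$ be the bilinear Fourier multiplier with symbol
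\[
k\Big(\tau,\frac{|\zeta+\eta|^2-|\eta|^2}\omega\Big)\chi(\zeta/\lambda)\chi(\eta/N).
\]
By non-resonance, the second argument of $k$ is at most $48\kappa<1/2$ in modulus on the support, and the derivatives $\d_\zeta^\beta\d_\eta^{\beta'}$ of the symbol are $O(\lambda^{-|\beta|}N^{-|\beta'|})$. So $T_\tau$ has a convolution kernel bounded by $C\lambda^3w(\lambda x)N^3w(Nx')$, uniformly in $\tau$. Define
\[
\cB z=\frac1{2\pi\omega}\int_0^{2\pi}T_\tau\big(V_\lambda(\cdot-b_\tau(t)),z\big)\,d\tau .
\]
Define $\cB'$ in the same way, with $V_\lambda$ replaced by $-f(\omega t+\tau)\,\vec e\,'(t)\cdot\nabla V_\lambda$. On the Fourier side, \eqref{eq:homol} with $\theta=\omega t$ gives
\[
(\d_t-i\Delta)(\cB u_N)=W_\lambda u_N+\cB(\d_t-i\Delta)u_N+\cB'u_N.
\]
Therefore
\begin{equation}\label{eq:nf}
\cD(W_\lambda u_N)=\cB u_N-U(t)(\cB u_N)(0)-\cD\big(\cB(\d_t-i\Delta)u_N+\cB'u_N\big).
\end{equation}

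Let $h_1=1$, and for $\lambda\ge2$ let $h_\lambda=\lambda\int_0^{2\pi}w(\lambda(x-b_\tau(t)))\,d\tau$. The kernel bound gives
\[
|\cB z|+\lambda^{-1}|\cB'z|\lesssim\omega^{-1}h_\lambda\cdot\big(N^3w(N\cdot)\ast|z|\big).
\]
For $\lambda\ge2$ we always have $\|h_\lambda\|_{L^p}\lesssim\lambda^{1-3/p}$. In case (B) the function $h_\lambda$ is a smoothed arcsine density on a segment. Taking $\vec e(t)$ along the third axis, we get
\[
h_\lambda\lesssim\jb{\lambda x'}^{-2}\big(\lambda^{-1}+\big||x_3|-|\vec e(t)|\big|\big)^{-1/2},
\]
and so $\|h_\lambda\|_{L^p}\lesssim\lambda^{1/2-3/p}$ for $2<p\le\infty$.

Put $\nu=1$ in case (A), $\nu=1/2$ in case (B), and $p=\max\{r,4\}$. By the H\"older and Young inequalities, the norm of $\cB$ on $L^2$, $L^r$ and $L^{r_*'}$ is at most a constant times
\[
\beta_{\lambda,N}=\omega^{-1}\lambda^\nu\min\{1,N/\lambda\}^{3/p}.
\]
For $\lambda\ge2$ we also have
\begin{align*}
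\|\cB'u_N\|_{L^2_tL^{6/5}_x}&\lesssim\frac\lambda\omega\min\big\{\lambda^{-1}\|u_N\|_{L^2_tL^6_x},\lambda^{-3/2}\|u_N\|_{L^2_tL^\infty_x}\big\}\\
&\lesssim\omega^{-1}\min\{1,N/\lambda\}^{1/2}d_N\le\beta_{\lambda,N}d_N.
\end{align*}
For $\lambda=1$ the same bound holds in $L^1_tL^2_x$. Thus \eqref{eq:nf} yields $\|\cD(W_\lambda u_N)\|\lesssim\beta_{\lambda,N}d_N$.

We now sum, using $4\le p<6$. In case (A), the sum of $\beta_{\lambda,N}$ over non-resonant $\lambda$ is $O(\omega^{-1/2}(N/\sqrt\omega)^{3/p})$ if $N\le\sqrt\omega$, and $O(1/N)$ otherwise. Since $d_N\lesssim N^{-s}$ and $s<3/p$, the total is $O(\omega^{-(1+s)/2})$. In case (B), the sum over $\lambda$ is $O(\omega^{-1}\min\{N,\omega/N\}^{1/2})$, and only $N\le\omega$ occurs. By \eqref{eq:dN} and the Cauchy--Schwarz inequality, the total is $O(\omega^{-3/4-s/2}\sqrt{\log\omega})$.

\smallskip
For resonant pairs with $\lambda\ge2$ we use no cancellation. By \eqref{eq:W} it is enough to estimate $\cD F$ for $F=V_\lambda(x-b_\tau)z$, uniformly in $\tau$, where $z$ is a piece of $u$. Suppose that $m\lesssim1$, and that $\cQ_\lambda^m[U(t)\phi]\le K\|\phi\|^2_{L^2}$ for all $\phi$ with spectrum in a set containing the spectrum of $F$. Then Lemma \ref{lem:transfer}(2) gives
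\begin{equation}\label{eq:res}
\|\cD F\|\lesssim\lambda K^{1/2}\cQ_\lambda^{1/m}[z]^{1/2}.
\end{equation}
Lemma \ref{lem:transfer}(1) extends Lemmas \ref{lem:trace} and \ref{lem:smooth} from free solutions to $z$. Let $L$ be the largest dyadic number not exceeding $\sqrt{\kappa\omega}/16$.

\emph{Step 2: resonant pairs with $N\le L$.} These are exactly the pairs with $N\le L$ and $\lambda>\sqrt{\kappa\omega}$. Take $z=\sum_{N\le L}u_N$, so that $\|z\|_{X^{1/2}}\lesssim\omega^{1/4-s/2}$. The spectrum of $F$ lies in $\{\lambda/4\le|\xi|\le4\lambda\}$. We bound the last factor in \eqref{eq:res} by Lemma \ref{lem:trace}, and $K$ by Lemmas \ref{lem:smooth} and \ref{lem:occ}.

In case (A) take $m=1$ and $K\sim\lambda^{-2}$. Then $\|\cD F\|\lesssim\lambda^{-3/2}\|z\|_{X^{1/2}}$, and the sum over $\lambda$ is $O(\omega^{-(1+s)/2})$.

In case (B) take $m=|\cos|+\lambda^{-1/2}$. Then $K\sim(\lambda\omega)^{-1}$ is allowed, and $\|1/m\|_{L^1}\lesssim\log\lambda$. Hence
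\[
\|\cD F\|\lesssim\omega^{-1/2}\lambda^{-1}\sqrt{\log\lambda}\,\|z\|_{X^{1/2}},
\]
and the sum over $\lambda$ is $O(\omega^{-3/4-s/2}\sqrt{\log\omega})$.

\emph{Step 3: resonant pairs with $N>L$ and $\lambda\ge N/8$.} Take $z=u_N$ and $m=1$. Now $F$ has spectrum in $\{|\xi|\lesssim\lambda\}$. We sum the bounds of Lemma \ref{lem:smooth} over the shells $\Sigma_M$ with $M\lesssim\lambda$. By Lemma \ref{lem:occ}(1) we may take $K\sim\lambda^{-2}$, and $\cQ_\lambda[u_N]\lesssim(N/\lambda)^3N^{-2}d_N^2$. Thus
\[
\|\cD F\|\lesssim(N/\lambda)^{3/2}N^{-1}d_N .
\]
Summing over $\lambda$ and over $N>L$ gives $O(\omega^{-(1+s)/2})$, which settles case (A).

In case (B) we also use Lemma \ref{lem:occ}(2). Since $\lambda,N\gtrsim\sqrt\omega$, it allows $K\sim\lambda^{-1/2}\omega^{-1}$ and gives $\cQ_\lambda[u_N]\lesssim(N/\lambda)^3N^{-1/2}\omega^{-1}d_N^2$. Thus also
\[
\|\cD F\|\lesssim(N/\lambda)^{3/4}N^{1/2}\omega^{-1}d_N .
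\]
The total is at most a constant times $\sum_N\min\{N^{1/2}\omega^{-1},N^{-1}\}d_N$. This is $O(\omega^{-2(1+s)/3})$ if $s<1/2$. If $s=1/2$, it is $O(\omega^{-1}\sqrt{\log\omega})$ by \eqref{eq:dN}.

\emph{Step 4: resonant pairs with $N>L$ and $\lambda\le N/16$.} Here $\lambda N>\kappa\omega$, and the product has spectrum in $\{N/4\le|\xi|\le4N\}$.

If $\lambda=1$, we use \eqref{eq:W}, \eqref{eq:lsN} and Lemma \ref{lem:transfer}(2) with $\varpi=\jb x^{-2}$ and $K\sim1/N$. This gives $\|\cD(W_1u_N)\|\lesssim N^{-1}d_N\lesssim\omega^{-1}d_N$.

If $\lambda\ge2$, then \eqref{eq:res} and Lemmas \ref{lem:smooth} and \ref{lem:occ} give $\|\cD(W_\lambda u_N)\|\lesssim\lambda Kd_N$, where
\[
K=\begin{cases}
\min\{\lambda^{-2},\omega^{-1}\}&\text{in (A)},\\
\min\{\lambda^{-2},\lambda^{-1/3}\omega^{-1}\}&\text{in (B), }N>\eps_0\omega/4,\\
\min\{\lambda^{-2},\lambda^{-1/2}\omega^{-1}\}+\min\{\lambda^{-2}N^{-1/2},(\lambda N)^{-1}\}&\text{in (B), }N\le\eps_0\omega/4.
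\end{cases}
\]
Let $B_N=\omega^{-1}+\sum\lambda K$, with the sum over $\kappa\omega/N<\lambda\le N/16$. In the three cases we find, respectively,
\begin{equation}\label{eq:BN}
B_N\lesssim\omega^{-1/2},\qquad B_N\lesssim\omega^{-3/5},\qquad B_N\lesssim\min\{N^{1/2}\omega^{-1},\omega^{-2/3}\}.
\end{equation}
Only the second minimum in the third case needs comment. Its contribution to $\lambda K$ is at most $\lambda^{-1}N^{-1/2}$, which sums to $O(N^{1/2}/\omega)$. It is also at most $\lambda^{-1/2}N^{-3/4}$, which sums to $O(N^{-1/4}\omega^{-1/2})$. The smaller of these two bounds is $O(\omega^{-2/3})$.

The terms with different $N$ have boundedly overlapping dyadic spectra, and $q,r\ge2$. By the Littlewood--Paley inequality, \eqref{eq:dN} and \eqref{eq:small}, their sum has norm at most a constant times
\[
\Big(\sum_{N>L}B_N^2d_N^2\Big)^{1/2}\lesssim\sup_{N>L}B_NN^{-s}\lesssim\rho_s(\omega).
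\]
This proves the lemma for $q>2$.

\emph{Step 5: the endpoint.} Let $q=2$. In Step 1 we now have $p=6$, which costs at most a factor $\log\omega$ in the sums. In \eqref{eq:res} we lose the factor $\ell=\log(2+\lambda^{-2}K^{-1})$. This is $O(\log\omega)$, because every $K$ used above satisfies $\lambda^2K\gtrsim\omega^{-1}$. The term $\lambda=1$ of Step 4 becomes $O(N^{-1}\log N)d_N=O(\omega^{-1}\log\omega)d_N$. This proves the claim for $s>0$.

Let $s=0$. In case (A) the sums of Step 1 remain geometric, and $\ell\sim1$ in Steps 2 and 3. The first two bounds in \eqref{eq:BN} remain true when $\lambda K$ is replaced by $\lambda K\ell$, since $\ell\sim1$ at the largest term and the sums are still geometric. All other contributions in case (B) are $O(\omega^{-2/3}\log^2\omega)$. So there is no loss.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:G}, $\|u\|_{X^s}$ is bounded in terms of $\|u\|_{S^s}$. Let $\cE=\cD(Wu)$. Lemma \ref{lem:main}, applied with $\min\{s,1/2\}$, shows that $\cE$ obeys the bounds claimed in part (1). Applied with $s=0$, it gives $\|\cE\|_{S^0}\lesssim\omega^{-1/2}$. Interpolating with Lemma \ref{lem:gain}, we obtain $\|\cE\|_{S^s}\lesssim\omega^{-\gamma}$ for some $\gamma>0$.

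Let $\cG$ be defined with $\mathcal V=V^\omega$. As long as $u^\omega$ exists, $v=u^\omega-u$ satisfies
\begin{equation}\label{eq:v}
v=-i\cE-i\cD\big(\cG(u+v)-\cG(u)\big).
\end{equation}
Fix a small $\eta>0$. Split $[0,T]$ into $n$ intervals $J_k=[t_k,t_{k+1}]$ with $\eps_{J_k}(u)\le\eta$, where $n$ depends only on $\eta$, $T$ and $\|u\|_{S^s}$. Let $y_\alpha(t)=\|v\|_{Y^\alpha(0,t)}$. Suppose that $t\in J_k$ and $y_{s_c}(t)\le\eta$. If $\eta$ is small enough, \eqref{eq:Gdiff} and \eqref{eq:v} give
\[
y_\alpha(t)\le\|\cE\|_{Y^\alpha}+\frac12\sum_{j<k}y_\alpha(t_{j+1})+\frac12y_\alpha(t),\qquad\alpha\in\{0,s_c\}.
\]
By induction on $k$, it follows that $y_\alpha(t)\le2^n\|\cE\|_{Y^\alpha}$.

Choose $\omega_0$ so that $2^n\|\cE\|_{Y^{s_c}}\le\eta/2$ for $\omega\ge\omega_0$. By continuity, $y_{s_c}$ never reaches $\eta$. The blow-up criterion of Theorem \ref{thm:lwp} then shows that $u^\omega$ exists on $[0,T]$. Returning to \eqref{eq:v}, we get
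\[
\|v+i\cE\|_{S^\alpha(0,T)}\lesssim\|\cE\|_{Y^\alpha(0,T)},\qquad\alpha\in\{0,s_c\}.
\]
Since $q_*>2$, we have $\|\cE\|_{Y^0}\lesssim\rho_s(\omega)$. So $\alpha=0$ gives part (1), and $\alpha=s_c$ gives part (2) for $s=s_c$.

If $s=1>s_c$, we repeat the iteration with $\alpha=1$. The additional term in Lemma \ref{lem:nonlin} is already bounded by a negative power of $\omega$, and part (2) follows. The assertions for $\sigma<4/3$ follow from Theorem \ref{thm:lwp}.
\end{proof}

\section{Optimality of the Rates}\label{sect:opt}

Throughout this section the assumptions of Theorem \ref{thm:sharp} are in force. We begin with free waves.

\begin{lemma}\label{lem:lower}
Let $0\le\alpha\le1/2$. There is $c_0>0$ such that for every $T_0\in(0,1]$ there are nonzero Schwartz functions $\phi=\phi^\omega$, independent of $\omega$ if $\alpha=1/2$, with
\[
\|\cD(WU(t)\phi)\|_{L^\infty(0,T_0;L^2)}\ge c_0\,\rho_\alpha(\omega)\|\phi\|_{H^\alpha}
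\]
for all sufficiently large $\omega$.
\end{lemma}

\begin{proof}
Write $\cE=\cD(WU(t)\phi)$.

\emph{The case $\alpha<1/2$.} We choose $t_0=O(1/\omega)$, $\lambda$ (not necessarily dyadic) and $\xi_0$ so that the point $x(t)=b^\omega(t_0)+2\xi_0(t-t_0)$ satisfies
\begin{equation}\label{eq:follow}
|b^\omega(t)-x(t)|\lesssim1/\lambda\qquad\text{on }J=[t_0,t_0+\lambda^{-2}].
\end{equation}
In case (A), let $\omega t_0$ be the initial point of the arc, $\xi_0=0$ and $\lambda=(\omega/l)^{1/2}$. In case (B), Taylor's formula shows that both of the choices
\[
(t_0,\xi_0,\lambda)=\big(0,\tfrac\omega2\vec e,\omega^{3/5}\big),\qquad(t_0,\xi_0,\lambda)=\big(\tfrac\pi{2\omega},0,\omega^{2/3}\big)
\]
satisfy \eqref{eq:follow}.

Let $\Psi$ be a Gaussian of unit $L^2$ norm, and define $\phi$ by
\[
U(t_0)\phi=e^{i\xi_0\cdot x}\lambda^{3/2}\Psi(\lambda(x-x(t_0))).
\]
Then $\|\phi\|_{H^\alpha}\lesssim(\lambda+|\xi_0|)^\alpha$. Put $\Gamma(t,y)=\int|x-y|^{-1}|U(t)\Psi|^2dx$, so that $\Gamma(t,y)\sim\jb y^{-1}$ for $0\le t\le1$. With $t'=\lambda^2(t-t_0)$, Galilean invariance and scaling give
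\[
\int W|U(t)\phi|^2dx=c\lambda\Big[\Gamma\big(t',\lambda(b^\omega(t)-x(t))\big)-\avg\Gamma\big(t',\lambda(\vec ef(\theta)-x(t))\big)d\theta\Big].
\]
In case (B) the first term in the bracket is bounded below by \eqref{eq:follow}, and the second tends to zero uniformly. In case (A) the bracket equals $(1-l/2\pi)\Gamma(t',0)+o(1)$, by dominated convergence. For large $\omega$ we have $J\subset[0,T_0]$. Pairing the increment of $U(-t)\cE(t)$ over $J$ with $\phi$, we obtain
\[
2\|\cE\|_{L^\infty_tL^2_x}\ge\Big|\int_J\!\int W|U(t)\phi|^2\,dx\,dt\Big|\gtrsim\lambda^{-1}.
\]
For the three choices above, $\lambda^{-1}(\lambda+|\xi_0|)^{-\alpha}$ is comparable to $\omega^{-(1+\alpha)/2}$, $\omega^{-3/5-\alpha}$ and $\omega^{-2(1+\alpha)/3}$ respectively. This is the claim.

\emph{The case $\alpha=1/2$.} Let $\hat\phi\in C_c^\infty$ and $\eta\in C_c^\infty(0,T_0)$ be fixed, and put
\[
\Theta=\int\eta(t)\,U(-t)\big(WU(t)\phi\big)\,dt .
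\]
Integration by parts gives $\|\Theta\|_{L^2}\le\|\eta'\|_{L^1}\|\cE\|_{L^\infty_tL^2_x}$. Let
\[
j_n(k)=\avg e^{in\theta-ikf(\theta)}d\theta,\qquad \tilde\eta(E)=\int\eta(t)e^{itE}dt.
\]
Expanding $W$ in a Fourier series in $\omega t$, we find
\[
\hat\Theta(\xi)=\frac{4\pi c}{(2\pi)^3}\sum_{n\ne0}\int\frac{j_n((\xi-\zeta)\cdot\vec e)}{|\xi-\zeta|^2}\,\tilde\eta(|\xi|^2-|\zeta|^2-n\omega)\,\hat\phi(\zeta)\,d\zeta .
\]
Fix $R$ and consider the shell $|\xi|^2=\omega+E$, $|E|\le R$. On it the terms with $n\ne1$ add up to $O(\omega^{-2})$, and $|\xi-\zeta|^{-2}=\omega^{-1}+O(\omega^{-3/2})$. Hence
\[
\hat\Theta(\xi)=\frac{4\pi c}\omega I(E,\xi\cdot\vec e)+O(\omega^{-3/2}),
\]
where
\begin{gather*}
I(E,k)=\avg e^{i\theta-ikf(\theta)}h(E,f(\theta))\,d\theta,\\
h(E,y)=\int\eta(t)e^{itE}(U(t)\phi)(y\vec e)\,dt .
\end{gather*}
The shell has volume $O(\sqrt\omega)$. In the variables $E$ and $k=\xi\cdot\vec e$, Lebesgue measure becomes $\pi|\vec e|^{-1}dE\,dk$. So with $k_0=|\vec e|\sqrt\omega/2$ we have
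\[
\|\Theta\|_{L^2}\ge\frac{c_1}\omega\Big(\int_{-R}^R\int_{-k_0}^{k_0}|I(E,k)|^2\,dk\,dE\Big)^{1/2}-O(\omega^{-5/4}),
\]
where $c_1>0$ depends only on $c$ and $\vec e$.

In case (B), stationary phase at $\theta=\pm\pi/2$ gives, as $k\to+\infty$,
\[
I(E,k)=(2\pi k)^{-1/2}\sum_\pm\pm i\,e^{\mp i(k-\pi/4)}h(E,\pm1)+O(k^{-3/2}).
\]
The cross term in $|I|^2$ has a bounded integral over $[1,k_0]$. So the inner integral is at least $(2\pi)^{-1}|h(E,1)|^2\log k_0-O(1)$.

In case (A), $I(E,\cdot)$ is the Fourier transform of a finite measure on $\R$. This measure has an atom at $f_0$ of modulus $\pi^{-1}\sin(l/2)|h(E,f_0)|$. By Wiener's theorem, $(2k_0)^{-1}\int_{-k_0}^{k_0}|I|^2dk$ tends to the sum of the squared moduli of the atoms.

Put $y_0=1$ in case (B) and $y_0=f_0$ in case (A). We apply Fatou's lemma in $E$, let $R\to\infty$, and use Plancherel's theorem. This gives
\[
\liminf_{\omega\to\infty}\frac{\|\cE\|_{L^\infty_tL^2_x}}{\rho_{1/2}(\omega)}\ge c_2\,\frac{\|\eta(t)(U(t)\phi)(y_0\vec e)\|_{L^2_t}}{\|\eta'\|_{L^1}},
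\]
with $c_2>0$ independent of $\phi$, $\eta$ and $T_0$. Finally, fix $\hat\Psi\in C_c^\infty$ and $\eta_1\in C_c^\infty(0,1)$ such that $\eta_1(t)(U(t)\Psi)(0)\not\equiv0$. Take
\[
\eta(t)=\eta_1(t/T_0),\qquad \phi(x)=T_0^{-1/2}\Psi\big((x-y_0\vec e)/\sqrt{T_0}\big).
\]
Then the right-hand side is a positive number independent of $T_0$, and $\|\phi\|_{H^{1/2}}\lesssim1$ uniformly in $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\alpha=\min\{s,1/2\}$, so that $\rho_s=\rho_\alpha$. Let $T_0\le\min\{T,1\}$ be small, and take $u_0=\delta\phi/\|\phi\|_{H^s}$ with $\phi$ from Lemma \ref{lem:lower}. The number $\|u_0\|_{H^\alpha}$ is positive and independent of $\omega$. For small $\delta$, iterating the local theory shows that both solutions exist on $[0,T]$.

From now on we work on $J=[0,T_0]$. The constant in Lemma \ref{lem:main} is uniform for $T_0\le1$, since an element of $X^\alpha(J)$ extends to $[0,1]$ by the free flow with the same norm. We have
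\[
\eps_J(u)+\eps_J(u^\omega)\lesssim\eps:=T_0^{1-2/q_*}+\delta^2+\delta^\sigma .
\]
For small $\eps$, \eqref{eq:G} gives $\|u-U(t)u_0\|_{X^\alpha}\lesssim\eps\|u_0\|_{H^\alpha}$. By Lemma \ref{lem:main},
\[
\|\cD(Wu)-\cD(WU(t)u_0)\|_{Y^0}\lesssim\eps\rho_\alpha\|u_0\|_{H^\alpha}.
\]
By \eqref{eq:v}, \eqref{eq:Gdiff} and Lemma \ref{lem:main},
\[
\|u^\omega-u+i\cD(Wu)\|_{Y^0}\lesssim\eps\|\cD(Wu)\|_{Y^0}\lesssim\eps\rho_\alpha\|u_0\|_{H^\alpha}.
\]
Together with Lemma \ref{lem:lower}, these bounds give
\[
\|u^\omega-u\|_{L^\infty(J;L^2)}\ge(c_0-C\eps)\rho_\alpha\|u_0\|_{H^\alpha}
\]
for large $\omega$. Neither $c_0$ nor $C$ depends on $T_0$ or $\delta$, so we can choose these two numbers with $C\eps\le c_0/2$.
\end{proof}

\end{document}
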